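# Jacobi's method is accurate with greedy pivoting, but not with cyclic pivoting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demmel and Veselić showed in 1992 that Jacobi's method computes all eigenvalues of a positive definite matrix to high relative accuracy, provided the diagonally scaled condition number does not grow much during the iteration. We decide whether this proviso holds for the standard deterministic pivot rules.

For Jacobi's original largest-entry rule, and for threshold rules, the growth is $O(n^{3/2})$. This gives an accuracy theorem in floating-point arithmetic with no assumption on the iterates.

For the row- and column-cyclic rules, the growth can be exponential in $n$, starting from a scaled condition number arbitrarily close to 1. The resulting loss of accuracy is real. With rounding to nearest and unit roundoff $u$, row-cyclic Jacobi can lose all but an arbitrarily small fraction of its digits on such a matrix of order $O(\log(1/u))$, unless it runs for exponentially many steps.

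## 1. The problem and the results

For a real symmetric positive definite matrix $H$ of order $n\ge2$, put

$$D=\operatorname{diag}(h_{ii}^{1/2}),\qquad A=D^{-1}HD^{-1},\qquad \kappa^S(H)=\kappa_2(A),\qquad \chi(H)=\|A^{-1}\|_2 .$$

Then $\chi\le\kappa^S\le n\chi$. The scaled condition number $\kappa^S(H)$ governs the relative sensitivity of the eigenvalues to small relative changes in the entries. It can be arbitrarily smaller than $\kappa_2(H)$.

Jacobi's method owes its reputation for accuracy to the bound

$$|\widehat\lambda_i-\lambda_i|/\lambda_i\le \operatorname{poly}(n)\,u\,\kappa^S(H). \tag{1}$$

This bound is widely quoted. For example, it underlies the analysis of the mixed-precision Jacobi algorithm of Higham, Tisseur, Webb and Zhou [3]. However, the theorem of Demmel and Veselić [1] has $\max_r\kappa^S(H_r)$ in place of $\kappa^S(H)$, where $H=H_0,H_1,\dots$ are the iterates. Their claim that these two quantities are comparable rests on experiments.

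### Previous results

- Demmel and Veselić [1, §6] proved $\chi(H_r)\le e/\det A$ for every pivot order. This is exponential in $n$ even when $\kappa^S(H)$ is bounded.
- Mascarenhas [5] gave matrices and orderings with growth of order $n$.
- Detherage and Shah [2] proved a probabilistic polynomial bound when the pivots are drawn uniformly at random. They describe the growth question as a longstanding open problem.
- A different algorithm, Cholesky factorization followed by one-sided Jacobi, avoids the question (Veselić and Hari [9], Mathias [6]).

To my knowledge, no polynomial upper bound was known for a standard deterministic rule, and no superpolynomial lower bound was known for any rule.

### The algorithm

A rotation with pivot $h_{pq}\neq0$, $p<q$, computes

$$\zeta=\frac{h_{pp}-h_{qq}}{2h_{pq}},\qquad t=\frac{\operatorname{sign}\zeta}{|\zeta|+\sqrt{1+\zeta^2}},\qquad c=\frac1{\sqrt{1+t^2}},\qquad s=ct,$$

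with $\operatorname{sign}0=1$. Keeping the matrix symmetric, it then sets

$$\begin{gathered}h_{pp}\leftarrow h_{pp}+th_{pq},\qquad h_{qq}\leftarrow h_{qq}-th_{pq},\qquad h_{pq}\leftarrow0,\\ (h_{kp},h_{kq})\leftarrow(ch_{kp}+sh_{kq},\ ch_{kq}-sh_{kp})\qquad(k\ne p,q).\end{gathered}\tag{2}$$

Zero pivots are skipped. Let $\operatorname{off}(H)=(\sum_{i\ne j}h_{ij}^2)^{1/2}$. For $\nu\ge n$, call a pivot **$\nu$-dominant** if

$$|h_{pq}|\ge \operatorname{off}(H)/\nu .$$

The *classical* rule of Jacobi [4] takes the largest off-diagonal entry, which is $n$-dominant. The *threshold* method [7] scans the pairs cyclically and skips entries below a threshold, which it lowers by a fixed factor when no entry exceeds it. Started at a threshold of order $\operatorname{off}(H)/n$, it has $\nu=O(n)$.

The *row-cyclic* rule repeats the sweep $(1,2),(1,3),\dots,(1,n),(2,3),\dots,(n-1,n)$. The *column-cyclic* rule runs through the upper triangle by columns.

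Floating-point arithmetic means binary arithmetic with unit roundoff $u$, every operation rounded to nearest, and no overflow or underflow. In that setting the method stops when all pairs pass the test

$$|h_{pq}|\le \mathrm{tol}\,\sqrt{|h_{pp}h_{qq}|}, \tag{3}$$

and returns its sorted diagonal. As usual, the row-cyclic method skips pairs that pass (3).

### New results

**Theorem A.** *In exact arithmetic, if every pivot is $\nu$-dominant, then for all $r$*

$$\chi(H_r)\le25\,\nu\sqrt n\;\chi(H).$$

*In particular, the growth of $\chi$ under classical Jacobi is at most $25n^{3/2}$. For some matrices it is at least $n/8$.*

**Theorem B.** *There is an absolute constant $C_0$ with the following property. Run Jacobi's method in floating-point arithmetic with $\nu$-dominant pivots and $u\le\mathrm{tol}\le1$. Put*

$$R=\Big\lceil2\nu^2\log\frac{4\sqrt n\,\kappa_2(H)}{\mathrm{tol}}\Big\rceil,\qquad \mathcal E=C_0\big(R\,\nu\, n^{3/2}\,u\,\chi(H)+n\,\mathrm{tol}\big).$$

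*If $\mathcal E\le1$, the method stops after at most $R$ rotations, and every computed eigenvalue has relative error at most $\mathcal E$.*

*If entries with $|h_{ij}|\le u\sqrt{h_{ii}h_{jj}}$ are set to zero after each rotation, the same holds with $R=\lceil5n^2\nu^2\log(1/u)\rceil$.*

The last statement gives (1) for the classical rule up to a factor $\log(1/u)$, however strongly $H$ is graded.

**Theorem C.** *Let $\varepsilon,\gamma\in(0,1)$. There is $c_0>0$ such that, for all large $n$, some positive definite $H$ of order $n$ has $\kappa^S(H)\le1+\varepsilon$, while the matrix $H'$ obtained by one exact row- or column-cyclic sweep satisfies*

$$\chi(H')\ge e^{c_0n}\qquad\text{and}\qquad \chi(H')\ge\kappa_2(H)^{1-\gamma}.$$

Both bounds have the best possible form, because $\chi(H')\le e/\det A\le e(1+\varepsilon)^n$ and $\chi(H')\le\kappa_2(H)$.

Growth makes the error bound useless, but does not by itself prove that the output is wrong. The next theorem addresses the output.

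**Theorem D.** *Let $\varepsilon,\gamma\in(0,1)$. There is $C_1$ such that the following holds for all sufficiently small $u$ and all $\mathrm{tol}\in[u,\sqrt u/100]$. Some positive definite floating-point matrix $G$, of order $n\le C_1\log(1/u)$ and with diagonal in $[1/2,u^{-4}]$, has $\kappa^S(G)\le1+\varepsilon$, and floating-point row-cyclic Jacobi applied to $G$ either*

- *returns an eigenvalue with relative error at least $u^\gamma$, or*
- *performs more than $1/u\ge e^{n/C_1}$ rotations.*

*If the run is cut off after at most $1/u$ rotations, the first alternative holds.*

Since $u^\gamma\ge u\,e^{(1-\gamma)n/C_1}$, the bound (1) is false for row-cyclic Jacobi with any polynomial limit on the number of sweeps.

## 2. Preliminaries

Norms are Euclidean or spectral, and $\preceq$ is the positive semidefinite order. Write $d_i=h_{ii}^{1/2}$. The number $\chi(H)$ is the least $\chi$ with $D^2\preceq\chi H$. Also $H\preceq nD^2$.

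In exact arithmetic, (2) is $H\leftarrow J^THJ$, where $Je_p=ce_p+se_q$ and $Je_q=ce_q-se_p$. After several rotations the matrix is $Q^THQ$. We call $Qe_i$ the **current vector** of index $i$.

We use three facts about a single rotation.

**(R1)** The smaller of $h_{pp},h_{qq}$ decreases by $\Delta=|th_{pq}|$, and the larger increases by $\Delta$. The quantity $\operatorname{off}^2$ decreases by $2h_{pq}^2$.

**(R2)** If $H$ is positive definite, then $|t|d_p\le d_q$ and $|t|d_q\le d_p$.

To see this, suppose $h_{qq}\le h_{pp}$. Multiplying $(1-t^2)h_{pq}=t(h_{pp}-h_{qq})$ by $t$ gives

$$t^2(h_{pp}-h_{qq})=(1-t^2)\Delta\le(1-t^2)h_{qq}.$$

Hence $t^2h_{pp}\le h_{qq}$. The other inequality follows from $|t|\le1$.

**(R3)** The rotation is unchanged if the $2\times2$ pivot block is shifted by a multiple of $I$ or multiplied by a positive scalar. It depends analytically on that block wherever $h_{pp}\ne h_{qq}$, including at $h_{pq}=0$.

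Call a pivot **regular** if $h_{pq}\ne0$ and $h_{pp}\ne h_{qq}$.

Finally, let $g=Qe_i$ be a current vector and let $j$ be any index. The $i$th diagonal entry of the inverse of the scaled iterate is $(g^THg)(g^TH^{-1}g)$. By Cauchy–Schwarz,

$$\chi(Q^THQ)\ \ge\ (g^THg)(g^TH^{-1}g)\ \ge\ (g^THg)\,(e_j^Tg)^2/h_{jj}. \tag{4}$$

## 3. Dominant pivots: proofs of Theorems A and B

By (R1), the tangent of a rotation equals the decrease of the smaller diagonal entry divided by the pivot, up to sign. These decreases telescope. So an index whose diagonal entry is small compared with all the pivots used so far has barely moved, however often it was rotated.

The following lemma makes this precise, in a form that tolerates rounding errors.

**Lemma 1.** *Let $H_0,\dots,H_R$ be positive definite, with diagonal parts $D_r^2$. For $r<R$, let $J_r$ be the exact rotation for a $\nu$-dominant pivot of $H_r$. Put $Q=J_0\cdots J_{R-1}$. Assume:*

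- *(a) $\operatorname{off}(H_{r+1})\le\operatorname{off}(H_r)$ for all $r$;*
- *(b) $|(H_{r+1}-J_r^TH_rJ_r)_{jj}|\le\beta\,(H_r)_{jj}$ for all $r,j$, where $R\beta\le1/2$;*
- *(c) $H_R\preceq2Q^TH_0Q$.*

*Then $QD_R^2Q^T\preceq25\,\nu\sqrt n\,D_0^2$.*

*Proof.* Put $\mu=\operatorname{off}(H_R)/\nu$. If $\mu=0$, then $QD_R^2Q^T\preceq2H_0\preceq2nD_0^2$ and we are done. So let $\mu>0$. By (a), every pivot has modulus at least $\mu$.

Write $h_j=(H_0)_{jj}$, and call $j$ *light* if $h_j\le\mu/(2\sqrt n)$. For a light $j$ we claim that

$$(H_r)_{jj}\le(1+\beta)^rh_j\le2h_j\le\mu .$$

Suppose this holds at time $r$ and the pivot joins $j$ to $k$. Since $\mu^2<(H_r)_{jj}(H_r)_{kk}$, we have $(H_r)_{kk}>\mu$. Thus $j$ has the smaller diagonal entry, and the exact rotation decreases it by some $\Delta_r$. Condition (b) completes the induction.

Sum over the rotations that involve $j$. By (b) and positivity of $(H_R)_{jj}$,

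$$\sum\Delta_r\le h_j+R\beta\cdot2h_j\le2h_j .$$

Each such rotation has $\|J_r^Te_j-e_j\|\le|t_r|\le\Delta_r/\mu$, and all other rotations fix $e_j$. Telescoping the orthogonal product gives

$$\|Q^Te_j-e_j\|\le2h_j/\mu\qquad(j\text{ light}). \tag{5}$$

Now let $\|D_0x\|=1$. Split $x=x'+x''$, with $x'$ supported on the light indices and $x''$ on the others. Write

$$Q^Tx=x'+y,\qquad y=Q^Tx''+(Q^T-I)x'.$$

We have $\|x''\|^2\le2\sqrt n/\mu$. By (5) and Cauchy–Schwarz,

$$\|(Q^T-I)x'\|\le\frac2\mu\sum_{j\text{ light}}|x_j|h_j\le\frac2\mu\Big(\sum_{j\text{ light}}h_j\Big)^{1/2}\le\Big(\frac{2\sqrt n}\mu\Big)^{1/2}.$$

Hence $\|y\|^2\le8\sqrt n/\mu$.

Next, $\|D_Rx'\|^2\le2$, so $x'^TH_Rx'\le2n$. By (c), $(Q^Tx)^TH_R(Q^Tx)\le2x^TH_0x\le2n$. The triangle inequality in the $H_R$-norm gives $y^TH_Ry\le8n$. Therefore

$$\|D_Ry\|^2\le y^TH_Ry+\operatorname{off}(H_R)\|y\|^2\le8n+8\nu\sqrt n\le16\nu\sqrt n .$$

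It follows that $\|D_RQ^Tx\|\le\sqrt2+4(\nu\sqrt n)^{1/2}\le5(\nu\sqrt n)^{1/2}$. ∎

### Proof of Theorem A

Lemma 1 applies with $\beta=0$. Since $D_0^2\preceq\chi(H)H$, it gives

$$D_r^2\preceq25\nu\sqrt n\,\chi(H)\,Q^THQ=25\nu\sqrt n\,\chi(H)\,H_r .$$

For the lower bound take $H=I+\mathbf 1\mathbf 1^T$, which has $\chi(H)=2$. Up to relabelling, the classical rule takes the pivots $(1,2),(1,3),\dots$. Indeed, after $k-1$ of them the current vector of index 1 is $g=(e_1+\dots+e_k)/\sqrt k$. Its entries with the untouched indices equal $\sqrt k$, and the other rotated vectors are eigenvectors. For $k=\lceil n/2\rceil$, (4) gives

$$\chi(H_{k-1})\ge(1+k)\Big(1-\frac k{n+1}\Big)\ge \frac n4 .\qquad∎$$

### Proof of Theorem B

In this proof $C$ denotes absolute constants, and $H_r$ denotes the computed iterates.

*One step.* Suppose $H_r$ is positive definite, and let $J_r$ be the exact rotation for the chosen pivot. The computed $\zeta,t,c,s$ have relative errors $O(u)$. Write

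$$H_{r+1}=J_r^TH_rJ_r+F_r .$$

By (R2), the error in entry $(k,p)$ is at most $Cu(|h_{kp}|+|s||h_{kq}|)\le2Cu\,d_kd_p$, and likewise for $(k,q)$. The diagonal errors obey the same kind of bound, because $\Delta<\min(h_{pp},h_{qq})$. So $|(F_r)_{ij}|\le Cu\,d_id_j$ for all $i,j$. This remains true with the optional zeroing, since an exact rotation at most doubles a diagonal entry.

By (R2), the entries in the nontrivial $2\times2$ block of $D_rJ_r^TD_r^{-1}$ have modulus at most 1. Hence $D_r^2\preceq4J_r^TD_r^2J_r$, and

$$\pm F_r\preceq Cnu\,\chi(H_r)\,J_r^TH_rJ_r . \tag{6}$$

The off-diagonal rounding errors have Frobenius norm at most $Cu\operatorname{off}(H_r)$, and zeroing can only decrease $\operatorname{off}$. For $C_0$ large, $\mathcal E\le1$ implies $Cu\le1/(2\nu^2)$. Thus

$$\operatorname{off}(H_{r+1})\le\big(\sqrt{1-2/\nu^2}+Cu\big)\operatorname{off}(H_r)\le e^{-1/(2\nu^2)}\operatorname{off}(H_r). \tag{7}$$

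*Induction.* Put $\bar\chi=50\nu\sqrt n\,\chi(H)$ and $\eta=Cnu\bar\chi$, with $C$ from (6). For $C_0$ large, $R\eta\le1/2$. Let $Q_r=J_0\cdots J_{r-1}$. We claim that for $r\le R$,

$$(1-\eta)^rQ_r^THQ_r\preceq H_r\preceq(1+\eta)^rQ_r^THQ_r,\qquad \chi(H_r)\le\bar\chi . \tag{8}$$

If (8) holds before time $r$, then (6) gives its first part at time $r$, with both factors in $[1/2,2]$. So $H_r$ is positive definite, and Lemma 1 applies to $H_0,\dots,H_r$ with $\beta=Cu$. It yields

$$D_r^2\preceq25\nu\sqrt n\,\chi(H)\,Q_r^THQ_r\preceq\bar\chi H_r,$$

which proves (8).

*Termination and error.* If step $R$ is reached, (7) gives $\operatorname{off}(H_R)\le\mathrm{tol}\,\lambda_{\min}(H)/4$. All diagonal entries are at least $\lambda_{\min}(H)/2$, so every pair passes (3).

At termination, $\pm(H_r-D_r^2)\preceq2n\,\mathrm{tol}\,D_r^2$. By (8) and the min–max principle, the sorted diagonal approximates the eigenvalues with relative error $O(R\eta+n\,\mathrm{tol})$. This is at most $\mathcal E$ for $C_0$ large.

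*The variant with zeroing.* Only the termination argument changes. By (8), the $i$th largest diagonal entry of $H_r$ lies in $[\lambda_i/(2n),\,2\bar\chi\lambda_i]$. If the method has not stopped at time $r\ge1$, its pivot is nonzero, so

$$\tfrac u2\,d_pd_q\le\operatorname{off}(H_r)\le\nu\, d_pd_q .$$

Thus $\operatorname{off}(H_r)$ lies in one of the $n(n+1)/2$ intervals $\sqrt{\lambda_i\lambda_j}\,[\,u/(4n),\,2\nu\bar\chi\,]$. The ratio of the endpoints is at most $u^{-2}$, because $\mathcal E\le1$. By (7), each interval contains at most $1+4\nu^2\log(1/u)$ of these values. The total is less than $5n^2\nu^2\log(1/u)$. ∎

## 4. An amplifying cell

By (4), large growth will follow if some current vector has a large Rayleigh quotient and still overlaps a coordinate with a small diagonal entry. We build a matrix of fixed size that increases the product of the Rayleigh quotient and the squared overlap by a fixed factor. Section 5 puts copies of it in series.

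The mechanism is as follows. One index holds an approximate eigenvector $f$ with eigenvalue 1. Two rows of rotations pass a copy of $f$ to the next index, contaminated by a small multiple $\xi$ of an eigenvector with a large eigenvalue $\Lambda$. The squared overlap with $f$ falls by about $\xi^2$, but the Rayleigh quotient rises by about $(\Lambda-1)\xi^2$.

A **cell** is a symmetric matrix $C$ indexed by two *hubs* $a,b$, followed by an ordered set of *leaves*, with $C_{aa}=1$ and $C_{ab}=0$. Its **run** consists of the pivots $(a,l)$ for all leaves $l$ in order, followed by the pivots $(b,l)$ in the same order. Let $P$ be the product of these rotations, and put

$$C'=P^TCP,\qquad \rho=C'_{bb},\qquad \alpha=P_{ab},\qquad \pi=P_{bb},\qquad \psi=\frac1\pi\sum_{l\text{ leaf}}C_{al}P_{lb}.$$

Here $\pi>0$ is the product of the cosines in the second half of the run.

**Proposition 2.** *For all $\epsilon,\beta\in(0,1)$ there is a cell with the following properties.*

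- **(C1)** *Every pivot of the run is regular.*
- **(C2)** *$1<\rho<2$, $\alpha>0$ and $\alpha^2\rho^\beta>1$.*
- **(C3)** *$\|E^{-1}CE^{-1}-I\|<\epsilon$ for some diagonal $E\succeq I$ with $E_{aa}=E_{bb}=1$, and $(\sum_{l\text{ leaf}}C_{al}^2)^{1/2}<\epsilon\pi$.*
- **(C4)** *$\alpha C'_{kb}+\rho\psi P_{bk}\ne0$ for every $k\ne b$.*

Property (C4) is needed only for Theorem D.

We first show that an arbitrarily small perturbation of a scalar matrix can force any prescribed row of rotations.

**Lemma 3.** *Let $0<|t_l|<1$ for $l=1,\dots,m$. There is $w\in\mathbb R^m$, with $\operatorname{sign}w_l=\operatorname{sign}t_l$, such that for all $\lambda\in\mathbb R$ and $\sigma>0$ the pivots $(0,1),\dots,(0,m)$ applied to*

$$\lambda I+\sigma\begin{pmatrix}1&w^T\\w&0\end{pmatrix}$$

*are regular and have tangents $t_1,\dots,t_m$.*

*Proof.* By (R3), take $\lambda=0$ and $\sigma=1$. Put

$$c_l=(1+t_l^2)^{-1/2},\qquad x_0=1,\qquad x_l=\frac{x_{l-1}}{1-t_l^2},\qquad w_l=\frac{t_lx_l}{c_1\cdots c_{l-1}} .$$

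By induction the $l$th pivot block is $\begin{pmatrix}x_{l-1}&t_lx_l\\t_lx_l&0\end{pmatrix}$. It has eigenvector $(1,t_l)^T$ with eigenvalue $x_l$. ∎

We use two choices of tangents. For $\tau>1$, let $v_\tau=(\tau,1,\dots,1)^T/\sqrt{\tau^2+m}$.

- **Gathering.** The tangents $t_l=(\tau^2+l-1)^{-1/2}$ make $v_\tau$ the final current vector of index 0. This follows by induction on $l$.
- **Scattering.** The tangents $t_l=-(\tau^2+m-l)^{-1/2}$ give a product $V$ with $V^Te_0=v_\tau$. Indeed, $V^T$ is the gathering product with the indices $1,\dots,m$ reversed.

### Proof of Proposition 2

We choose parameters in the order $\eta,N,\omega,m,\delta$.

**Step 1: a well-scaled matrix that is diagonalized by one row.** Let $v,z_1,\dots,z_N$ be an orthonormal basis. In Steps 1 and 2, let $c=2/\sqrt5$ and $s=1/\sqrt5$. Define

$$p_0=v,\qquad p_i=cp_{i-1}+sz_i,\qquad z_i'=cz_i-sp_{i-1}.$$

For small $\eta>0$, put $m_i=(1+\eta)^i$, $\mu_i=(1-4\eta)m_{i-1}$ and $\Lambda=m_N$. Let

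$$M=\Lambda\, p_Np_N^T+\sum_{i=1}^N\mu_i\,z_i'z_i'^T .$$

The vector $p_i$ lies in the span of $p_N,z'_{i+1},\dots,z'_N$, so $p_i^TMz_i'=0$. We have $p_{i-1}=cp_i-sz_i'$ and $c^2m_i+s^2\mu_i=m_{i-1}$. Downward induction gives $p_i^TMp_i=m_i$. In particular, $v^TMv=1$.

It follows that pivoting $v$ with $z_1,\dots,z_N$ in turn produces exactly the vectors $p_i,z_i'$. Each pivot has tangent $1/2$, and is regular because $m_i\ne\mu_i$.

To check the scaling, let $U$ be the orthogonal matrix with columns $z_1',\dots,z_N',p_N$, indexed from 0. Its entries satisfy $|U_{il}|\le c^{|i-l|}$. Write $M=US^2U^T$ with $S$ positive diagonal, and put $E_0=\operatorname{diag}(m_i^{1/2})$. Bounding row and column sums gives

$$\|E_0^{-1}US-U\|\le\sum_{d\in\mathbb Z}c^{|d|}\Big((1+\eta)^{|d|/2}(1-4\eta)^{-1/2}-1\Big).$$

The right side is independent of $N$ and tends to 0 with $\eta$.

Fix $\eta$ so that $\|E_0^{-1}ME_0^{-1}-I\|<\epsilon$ for all $N$. Take $\eta$ transcendental, so that no $\mu_i$ equals 1. Then fix $N$ so that $\beta(\Lambda-1)>1$.

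**Step 2: an ideal amplifier.** Adjoin a unit vector $f$ orthogonal to this space. Let $B=1\oplus M$ and $T=B-I$, so that $Tf=0$. Start from the orthonormal basis

$$x=f\sin\omega+v\cos\omega,\qquad y=f\cos\omega-v\sin\omega,\qquad z_1,\dots,z_N .$$

Pivot $x$ with the $N$ leaves in order, and then $y$ with the same leaves. Call the resulting hub vectors $x^*$ and $y^*$.

At $\omega=0$, the first row is the row of Step 1. The second row then has zero pivots and distinct diagonal entries $1$ and $\mu_i$. By (R3), everything is analytic in $\omega$ near 0.

After the first row, the leaves are $z_i'+O(\omega)$ and $x^*=p_N+O(\omega)$. Write the second hub after $i$ pivots as $f+\omega\dot y_i+O(\omega^2)$, so that $\dot y_0=-v$.

Off-diagonal entries of $B$ and $T$ agree in any orthonormal basis. Since $Tf=0$, the $i$th pivot of the second row is

$$\omega(\mu_i-1)\,\dot y_{i-1}^Tz_i'+O(\omega^2).$$

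Its tangent is therefore $-\omega\,\dot y_{i-1}^Tz_i'+O(\omega^2)$, and

$$\dot y_i=\dot y_{i-1}-(\dot y_{i-1}^Tz_i')\,z_i'.$$

The $z_i'$ are orthonormal, so $\dot y_{i-1}^Tz_i'=-v^Tz_i'=sc^{i-1}\ne0$ and $\dot y_N=-c^Np_N$.

With $\xi=c^N\omega$, the component of $y^*$ orthogonal to $f$ is thus $-\xi p_N+O(\omega^2)$. Using $\|y^*\|=1$ and $Tf=0$, we obtain

$$\begin{aligned}(f^Ty^*)^2&=1-\xi^2+O(\omega^3),& y^{*T}By^*&=1+(\Lambda-1)\xi^2+O(\omega^3),\\ x^{*T}By^*&=-(\Lambda-1)\xi+O(\omega^2),\qquad& v^Ty^*&=-c^N\xi+O(\omega^2).\end{aligned}$$

Fix $\omega>0$ so small that:

- (i) all $2N$ pivots are regular;
- (ii) (C2) holds with $\alpha=f^Ty^*$ and $\rho=y^{*T}By^*$;
- (iii) $x^{*T}By^*\ne0$ and $v^Ty^*\ne0$.

Condition (ii) can be met because $\beta(\Lambda-1)>1$.

**Step 3: realizing the amplifier.** In a cell, hub $a$ must start as $f$ itself. We use extra leaves to bring the two hubs to $x$ and, approximately, $y$.

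Take the leaves to be $Y=\{1,\dots,m\}$ followed by $Z=\{z_1,\dots,z_N\}$, where $m$ is large enough that $\sqrt m\tan\omega>1$. Let $V$ be the scattering product on $\{a\}\cup Y$ with $\tau=\sqrt m\tan\omega$. Put $f=e_a$. Then

$$Ve_a=f\sin\omega+v\cos\omega=x,$$

for a unit vector $v$ supported on $Y$ whose $m$ entries there are all negative. We identify it with the vector $v$ of Step 1.

The identity $V^Te_a=v_\tau$ says that $f=x\sin\omega+m^{-1/2}\cos\omega\sum_{l\in Y}Ve_l$. Hence

$$m^{-1/2}\sum_{l\in Y}Ve_l=f\cos\omega-v\sin\omega=y. \tag{9}$$

Let $C^{(0)}$ equal $M$ on $\operatorname{span}(v,z_1,\dots,z_N)$ and the identity on the orthogonal complement. Since $v^TMv=1$, its principal block on $\{a,b\}\cup Y$ is the identity. Let $E$ be $m_i^{1/2}$ at $z_i$ and 1 elsewhere. By Step 1, $\|E^{-1}C^{(0)}E^{-1}-I\|<\epsilon$.

Let $w$ be the vector of Lemma 3 for this scattering, and $w'$ the vector for gathering with $\tau=2$. The block $W=V_{YY}$ is triangular with positive diagonal, so it is invertible. For $\delta>0$, define $C$ by replacing the following entries of $C^{(0)}$ and their transposes:

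$$C_{YY}=(1-\delta^2)I,\qquad C_{Ya}=\delta^2w,\qquad C_{bb}=1+\delta,\qquad C_{Yb}=\delta\,W^{-T}w'.$$

We now follow the run of $C$.

1. By Lemma 3, the pivots $(a,Y)$ are regular and their product is exactly $V$. Hub $a$ now holds $x$, and the block on $\{b\}\cup Y$ is
$$I+\delta\begin{pmatrix}1&w'^T\\w'&0\end{pmatrix}+O(\delta^2).$$
2. The pivots $(a,Z)$ leave that block unchanged. As $\delta\to0$ they converge to the first row of Step 2.
3. By (R3) and Lemma 3, the pivots $(b,Y)$ are regular for small $\delta$, and their rotations converge to the gathering rotations. By (9), the vector of hub $b$ converges to $y_m=(2e_b+\sqrt m\,y)/\sqrt{m+4}$.
4. We have $y_m-y\to0$ as $m\to\infty$. So, on letting first $\delta\to0$ and then $m\to\infty$, the pivots $(b,Z)$ converge to the second row of Step 2.

Conditions (i)–(iii) are open. For large fixed $m$ and all sufficiently small $\delta$, we therefore have (C1), (C2) and $C'_{ab}\ne0$. Property (C3) also holds, because $C\to C^{(0)}$ and $\pi\ge2^{-(m+N)/2}$.

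As $\delta\to0$, the $Y$-part of $Pe_b$ tends to a multiple of $v$. By (iii), this multiple is nonzero for large $m$. Both $w$ and $v$ have negative entries on $Y$, so $w^Tv>0$. Hence $\psi\ne0$ for small $\delta$. Fix such a $\delta$.

**Step 4: property (C4).** For $k=a$ we have $P_{ba}=0$, so (C4) says $C'_{ab}\ne0$, which we know. For a leaf $k$, the entry $P_{bk}$ is, up to sign, a nonzero sine times a product of cosines. So it is nonzero.

Replace $C$ by $(C+\lambda I)/(1+\lambda)$. This leaves $P$ unchanged and turns the expression in (C4) into

$$\frac1{1+\lambda}\Big(\alpha C'_{kb}+\frac{\rho+\lambda}{1+\lambda}\,\psi P_{bk}\Big).$$

Since $\rho\ne1$ and $\psi P_{bk}\neq 0$, for each leaf this vanishes for at most one $\lambda$. A suitable small $\lambda$ gives (C4) and preserves (C1)–(C3). ∎

## 5. Exponential growth: proof of Theorem C

Fix a cell from Proposition 2. The **chain** of length $L$ is indexed by hubs $0,1,\dots,L$, followed by $L$ copies $\Gamma_1,\dots,\Gamma_L$ of the leaf set. Its matrix $H$ has $h_{00}=1$ and, for $j=1,\dots,L$, the following entries.

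- The principal block on $\{j\}\cup\Gamma_j$ is $\rho^{j-1}$ times the block of $C$ on $b$ and the leaves.
- The entries between hub $j-1$ and $\Gamma_j$ are $\rho^{j-1}C_{al}/\pi$. For $j=1$, omit the division by $\pi$.

All other entries are zero.

*Scaling.* Scale the block $\{j\}\cup\Gamma_j$ on both sides by $(\rho^{(j-1)/2}E)^{-1}$. By (C3), the scaled block diagonal part is within $\epsilon$ of $I$. The remaining entries lie in the disjoint principal blocks $\{j-1\}\cup\Gamma_j$, and have scaled norm at most $\sqrt\rho\,\epsilon$. So the scaled matrix is within $3\epsilon$ of $I$.

If some diagonal scaling of a matrix is within $\theta<1$ of $I$, then $\kappa^S\le((1+\theta)/(1-\theta))^2$. Taking $\epsilon=\varepsilon/100$, we find that $H$ is positive definite and

$$\kappa^S(H)\le1+\varepsilon,\qquad \lambda_{\min}(H)\ge1-3\epsilon,\qquad \|H\|=O(\rho^L). \tag{10}$$

Let **stage $j$** consist of the pivots $(j-1,\Gamma_j)$, followed by the pivots $(j,\Gamma_j)$.

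**Lemma 4.** *In rows $0,\dots,L$ of the first row-cyclic sweep, the nonzero pivots are exactly stages $1,\dots,L$, in this order. When stage $j$ begins, the principal block on $\{j-1,j\}\cup\Gamma_j$ is $\rho^{j-1}C$.*

*Proof.* Let $S_j=\{0,\dots,j\}\cup\Gamma_1\cup\dots\cup\Gamma_j$. The only nonzero entries of $H$ between $S_j$ and its complement join hub $j$ to $\Gamma_{j+1}$. Row 0 begins with the hub–hub pivots, which are zero, so the claim about the block holds for $j=1$.

Suppose all has gone as stated up to the start of stage $j$. Until the middle of that stage, all rotations act within $S_j\setminus\{j\}$. Those rows therefore still vanish outside $S_j$. In particular, the rest of row $j-1$ has zero pivots.

Row $j$ begins with the later hubs and then $\Gamma_1,\dots,\Gamma_{j-1}$. Hub $j$ has not yet moved, nor have the later hubs. The current vectors of those leaves are supported in $S_{j-1}$. So all these pivots are zero.

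The second half of stage $j$ follows. By the definition of $\rho$, it leaves the diagonal entry $\rho^j$ at hub $j$.

Suppose $j<L$. Each leaf of $\Gamma_j$ has zero entries in the columns $\Gamma_{j+1}$ until its own pivot with hub $j$. So the entries between hub $j$ and $\Gamma_{j+1}$ are simply multiplied by the cosines, whose product is $\pi$. They become $\rho^jC_{al}$. The entry $(j,j+1)$ is still zero, and the block on $\{j+1\}\cup\Gamma_{j+1}$ is untouched. This is the claim for $j+1$. ∎

The vanishing of the pivots outside the stages used only the zero pattern of $H$. It therefore also holds in floating-point arithmetic, for any matrix with that pattern.

Let $g_0=e_0$, and let $g_j$ be the current vector of hub $j$ at the end of stage $j$. Write $e_{j,l}$ for the coordinate vector of leaf $l$ in $\Gamma_j$. Lemma 4 gives

$$g_j=\alpha g_{j-1}+\pi e_j+\sum_lP_{lb}\,e_{j,l},\qquad g_j^THg_j=\rho^j. \tag{11}$$

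In particular, $e_0^Tg_L=\alpha^L$. Hub $L$ is not rotated again in the first sweep. By (4) and (C2),

$$\chi(H')\ge(\alpha^2\rho)^L\ge\rho^{(1-\beta)L}.$$

Take $\beta=\gamma/2$. The order of $H$ is linear in $L$, and $\kappa_2(H)=O(\rho^L)$ by (10). Both inequalities of Theorem C follow for large $L$. Other orders $n$ are reached by adjoining an identity block.

In both the row- and the column-cyclic sweep, every index meets its partners in increasing order. The two sweeps thus differ only by interchanges of consecutive rotations in disjoint planes, and they produce the same $H'$. ∎

## 6. Loss of accuracy: proof of Theorem D

We construct two inputs whose eigenvalues differ by much more than $u$, but on which the algorithm produces identical diagonals. They differ only in a bordering column. The first sweep compresses that column into a single entry, whose effect is then rounded away.

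Fix a cell with $\epsilon=\varepsilon/100$ and $\beta=\gamma/3$. Implied constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\varepsilon$ and $\gamma$, and $o(\cdot)$ refers to $u\to0$.

Let $L$ be the largest integer with $K:=\rho^L\le u^{\beta-1}$. The matrices below have order $n=O(L)=O(\log(1/u))$. By (C2),

$$u^\beta/2\le uK\le u^\beta,\qquad \alpha^L\ge u^{\beta/2}. \tag{12}$$

We use one property of rounding to nearest: if $x$ is a floating-point number and $|y|<u|x|/2$, then $\operatorname{fl}(x+y)=x$.

### Step 1: an exact matrix

Append to the chain one more index $z$. Give it diagonal entry $K$ and a single nonzero off-diagonal entry $h_{Lz}=\vartheta K$, where $\vartheta\in(0,\epsilon)$ is a constant chosen below. We still call the matrix $H$. After scaling, it is within $5\epsilon$ of $I$.

Lemma 4 still holds, except that row $L$ ends with one more pivot, $(L,z)$. Its two diagonal entries are equal, so $t=1$. The final vector of hub $L$ is

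$$g=(g_L+e_z)/\sqrt2,\qquad g^THg=(1+\pi\vartheta)K .$$

Let $H^*$ be the matrix after row $L$. We claim that

$$|H^*_{kL}|=\Omega(u^{\beta/2})\qquad\text{for all }k\ne L,z. \tag{13}$$

Each such $k$ is, for a unique $j$, either hub $j-1$ or a leaf of $\Gamma_j$. Identify it with $a$ or with the corresponding leaf of the cell. Its current vector $q_k$ is supported in $S_j$, and satisfies

$$e_j^Tq_k=P_{bk},\qquad q_k^THg_j=\rho^{j-1}C'_{kb}.$$

Expand $g_L$ by (11), and recall that only hub $j$ joins $S_j$ to its complement. This gives

$$\sqrt2\,H^*_{kL}=\begin{cases}\rho^{j-1}\alpha^{L-j-1}\,(\alpha C'_{kb}+\rho\psi P_{bk}),&j<L,\\[2pt] \rho^{L-1}\,(C'_{kb}+\rho\vartheta P_{bk}),&j=L.\end{cases}$$

The first bracket is nonzero by (C4). By (C4) again, $C'_{kb}$ and $P_{bk}$ never both vanish. So we can choose $\vartheta$ to make the second bracket nonzero for every $k$. Now (13) follows from (12).

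### Step 2: a floating-point matrix with almost the same rotations

Simply rounding $H$ could let errors in the angles grow from stage to stage. We instead choose the entries of a floating-point matrix $\widehat H$, with the same zero pattern, one stage at a time.

Let $a_j$ be the *computed* diagonal entry of hub $j$ at the end of stage $j$. Let $\pi_j$ be the product of the computed cosines in the second half of that stage. Put $a_0=\pi_0=1$. These numbers depend only on the entries chosen for stages $1,\dots,j$.

For stage $j+1$, take the block on $\{j+1\}\cup\Gamma_{j+1}$ to be the rounding of the corresponding block of $a_jC$. Take the entries between hub $j$ and $\Gamma_{j+1}$ to be the roundings of $a_jC_{al}/\pi_j$.

As in the proof of Lemma 4, the computed block at the start of stage $j+1$ is then $a_j(C+O(u))$, uniformly in $j$. The cell has fixed size and regular pivots. So, for small $u$, no pivot of the stage is skipped, every rotation is within $O(u)$ of the exact one, and

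$$a_{j+1}=\rho a_j(1+O(u)),\qquad \pi_{j+1}=\pi(1+O(u)).$$

Finally, put $\widehat h_{zz}=a_L$ and $\widehat h_{Lz}=\operatorname{fl}(\vartheta a_L)$. At the pivot $(L,z)$, the computed values then satisfy $t=1$ and $s=c$ exactly.

The entries of $\widehat H$ agree with those of $H$ to relative error $O(nu)$. Hence a diagonal scaling of $\widehat H$ is within $5\epsilon+o(1)$ of $I$, and $\lambda_{\min}(\widehat H)\ge1/2$.

Rows $0,\dots,L$ contain $O(n)$ rotations, each within $O(u)$ of its exact counterpart. So the computed matrices stay within $O(nuK)=O(nu^\beta)$ of the exact ones. This is $o(u^{\beta/2})$, so (13) also holds for the computed matrix $\widehat H^*$.

### Step 3: the border

Let $d=u^{-2}$ and $\phi=d\sqrt{uK}/10$. Define a vector $\varphi$ by rounding $\phi g$, except in coordinate $z$. To define that coordinate, apply the computed rotations of stages $1,\dots,L$ to the other coordinates of $\varphi$, using (2) in floating point. Let $\varphi_z$ be the resulting value in coordinate $L$. Then $\varphi=\phi g+O(nu\phi)$.

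With a new last index $\star$, define

$$G_0=\begin{pmatrix}\widehat H&0\\0&d^2\end{pmatrix},\qquad G_1=\begin{pmatrix}\widehat H&\varphi\\\varphi^T&d^2\end{pmatrix}.$$

Since $\|\varphi\|/d=o(1)$, both matrices are within $6\epsilon$ of $I$ after a diagonal scaling. So both are positive definite, with $\kappa^S\le1+\varepsilon$.

Taking a Schur complement, $\det G_1/\det G_0=1-\sigma$, where

$$\sigma=\frac{\varphi^T\widehat H^{-1}\varphi}{d^2}\ge\frac{\varphi_0^2}{d^2}=\Omega(uK\alpha^{2L})=\Omega(u^{2\beta}).$$

Consequently, for some $i$,

$$\lambda_i(G_1)\le(1-\sigma/n)\,\lambda_i(G_0). \tag{14}$$

### Step 4: the two runs have the same diagonals

Follow the run on $G_1$, and let $r$ denote the stored bordering column. As long as the pivots $(k,\star)$ are skipped, the leading block evolves exactly as it does for $G_0$. During rows $0,\dots,L$ we then have

$$r=\phi\,Q^Tg+O(nu\phi),\qquad nu\phi=o(ud),$$

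where $Q$ is the product of the exact rotations so far.

*Rows $j<L$.* When the pivot $(j,\star)$ is reached, hub $j$ holds its final vector, which is orthogonal to $g$. So $r_j=o(ud)$. The diagonal entry of hub $j$ exceeds $1/4$ and $\mathrm{tol}\ge u$, so the pivot is skipped.

*Row $L$.* At the pivot $(L,z)$ we have $r_L=r_z$ by construction, and $c=s$. So the new $r_z$ is exactly zero. At this point

$$r_L=(1+o(1))\phi,\qquad r_k=O(nu\phi)\ \ (k\ne L),\qquad K\le\widehat H^*_{LL}\le2K .$$

The scaled size of the pivot $(L,\star)$ is at least $\sqrt u/15>\mathrm{tol}$. This rotation is therefore performed.

Its tangent satisfies $|t|=(1+o(1))\phi/d^2\le u^2$, so the computed values are $c=1$ and $s=t$. We check each update in (2).

- The two diagonal corrections have modulus at most $uK/50$. Both are rounded away.
- For $k\ne L,z$, the correction to entry $(k,L)$ is $O(nu\phi^2/d^2)=O(nu^{1+\beta})$. By (13), it is rounded away.
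- The correction to entry $(z,L)$ is zero, because $r_z=0$.
- The entry $r_L$ is set to zero. The new column has norm $O(nu\phi+u^2K)=o(ud)$.

So this rotation changes no bit of the leading block or of the last diagonal entry, and it leaves a negligible border.

*The rest of the run.* A rotation in the leading block multiplies $\|r\|$ by at most $1+O(u)$. Hence $\|r\|=o(ud)$ throughout the first $1/u$ rotations. As long as all computed diagonal entries are at least $1/4$, every later pivot $(k,\star)$ is skipped, and the two runs have identical diagonals.

### Step 5: conclusion

Suppose both runs stop within $1/u$ rotations, or are cut off at a common point within that range.

Suppose first that a computed diagonal entry for $G_0$ falls below $1/4$. By (R1) and monotonicity of rounding, the smallest diagonal entry never increases. Since $\lambda_{\min}(G_0)\ge1/2$, the smallest eigenvalue is returned with relative error at least $1/2$.

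Otherwise, both runs return the same values. By (14), one of the two relative errors in the $i$th eigenvalue is at least

$$\frac\sigma{2n}=\Omega\Big(\frac{u^{2\beta}}{\log(1/u)}\Big).$$

For small $u$, both bounds exceed $u^{3\beta}=u^\gamma$. So one of $G_0,G_1$ is the required matrix $G$. ∎

## 7. Consequences and limits

**Analyses that invoke (1) must specify the pivot rule.** For the mixed-precision algorithm of [3], Theorem B supplies the needed bound under classical or threshold pivoting, with a larger polynomial and a logarithmic factor.

For cyclic pivoting, a small value of $\kappa^S$, or even of $\|A-I\|_2$, is not enough to exclude growth. A small value of $\|A-I\|_F$ is enough. If $\|A-I\|_F\le1/2$, then $\det A\ge e^{-1/4}$, and the determinant bound of [1] applies. The most favourable regime treated in [3] is of this kind.

**One-sided Jacobi.** In exact arithmetic, one-sided Jacobi on $X$ is Jacobi's method on $X^TX$. Theorems A and C therefore also describe the conditioning of its column-normalized iterates.

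**What is not proved.** Theorems C and D are asymptotic worst-case statements, and their constants have not been optimized. They do not exhibit a failure of practical size in IEEE double precision, and they are consistent with the good behaviour of cyclic Jacobi in experiments.

The examples have unsorted diagonals, so they do not decide the question for rules that sort the diagonal, such as that of de Rijk [8]. For the classical rule, the exact order of the worst-case growth, between $n$ and $n^{3/2}$, also remains open.
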